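\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Om{\Omega}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\la{\lambda}
\def\om{\omega}
\def\pa{\partial}
\def\ee{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\numberwithin{equation}{section}
\newtheorem{theo}{\bf Theorem}[section]
\newtheorem{lem}[theo]{\bf Lemma}
\newtheorem{pro}[theo]{\bf Proposition}
\newtheorem{cor}[theo]{\bf Corollary}
\newtheorem{rem}[theo]{\bf Remark}

\begin{document}

\title{\bf Rigidity of laminar steady flows of an ideal fluid in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a Beltrami flow with no stagnation point which is tangent to a foliation of a periodic slab, or of a flat three-dimensional torus, is a shear flow. No symmetry and no smallness is assumed. The same conclusion is obtained in the infinite slab, under uniform bounds. For steady Euler flows foliated by Bernoulli surfaces, we show that the pressure is constant under a condition which holds in a $C^1$ neighborhood of every shear flow whose speed is positive and has no critical point. These are three-dimensional counterparts of the theorem of Hamel and Nadirashvili in a strip, and they confirm Grad's symmetry conjecture for these classes of flows in flat geometry. The proofs rest on a divergence identity for the orthonormal frame attached to the flow and to its invariant surfaces.
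\end{abstract}

{\small AMS Classification: 76B03; 35Q31; 35B53; 76W05; 53C12}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction and main results}\label{intro}

Let $v=(v^1,v^2,v^3)$ and $p$ be the velocity and the pressure of a steady flow of an ideal fluid in three dimensions:
\begin{equation}\label{euler}
v\cdot\nabla v+\nabla p=0,\qquad \dv v=0.
\end{equation}
The domain is a flat three-dimensional torus, or one of the slabs
$$\Om=\R^2\times(0,1),\qquad \Om_\Gamma=(\R^2/\Gamma)\times(0,1),$$
where $\Gamma$ is a lattice of $\R^2$. In the slabs we impose $v^3=0$ on the two walls $\{x_3=0\}$ and $\{x_3=1\}$. We write $x=(x',x_3)$. All functions, vector fields and foliations are smooth up to the boundary.

The vorticity $\om=\curl v$ and the Bernoulli function $B=p+|v|^2/2$ satisfy $v\times\om=\nabla B$. The flow is a {\it Beltrami flow} if $\om=\la v$ for some function $\la$, constant or not. Then $B$ is constant and $v\cdot\nabla\la=0$. The flow is a {\it shear flow} if
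$$v(x)=(v^1(x_3),v^2(x_3),0),$$
after a rotation of the coordinates in the case of the torus.

Hamel and Nadirashvili~\cite{hn1} proved that a steady flow in a two-dimensional strip, tangent to the boundary and such that $\inf|v|>0$, is a shear flow. This paper is about the three-dimensional form of their theorem. Its literal extension is false. Indeed, take a constant $\la>\pi$, set $k=\sqrt{\la^2-\pi^2}$ and
\begin{equation}\label{ex}
u=\cos(\la x_3)+\ee\sin(\pi x_3)\cos(kx_1),\qquad v=(-\pa_{x_3}u,\ \la u,\ \pa_{x_1}u).
\end{equation}
This is a periodic Beltrami flow, tangent to the walls. For small $\ee\neq0$, it satisfies $\inf|v|>0$ and it is not a shear flow.

In two dimensions, however, the hypothesis $\inf|v|>0$ also says that the stream function is a first integral without critical points, so that the fluid moves in layers. This property is the one we keep. We call a flow {\it laminar} if $v$ and $\om$ are tangent to a foliation of the domain by surfaces, the walls (if any) being leaves. Then $B$ is constant on each leaf. For a Beltrami flow the condition on $\om$ is automatic. A flow is laminar, in particular, when $B$ has no critical point and is constant on each wall, which is the setting of Arnold's structure theorem~\cite{ak}.

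Our first main result deals with Beltrami flows in compact domains.

\begin{theo}\label{th1}
Let $v$ be a Beltrami flow with no stagnation point in $\overline{\Om_\Gamma}$ or in a flat three-dimensional torus. If $v$ is laminar, then it is a shear flow. More precisely,
\begin{equation}\label{planar}
v(x)=c\,\big(\cos\Lambda(x_3),\sin\Lambda(x_3),0\big)
\end{equation}
for a constant $c$ and a function $\Lambda$.
\end{theo}

The leaves are not assumed to be graphs, nor even compact, and the factor $\la$ may change sign. When the foliation comes from a first integral, the hypothesis on stagnation points is superfluous.

\begin{cor}\label{cor1}
Let $v$ be a Beltrami flow in $\overline{\Om_\Gamma}$. Suppose that $v\cdot\nabla\psi=0$ for a function $\psi$ which has no critical point in $\overline{\Om_\Gamma}$ and is constant on each wall. Then $v$ has the form~\eqref{planar}. This holds in particular if $\la$ has no critical point and is constant on each wall.
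\end{cor}

Critical points cannot be allowed: in~\eqref{ex}, the function $u$ is a first integral and is constant on each wall.

The second main result concerns the infinite slab. No periodicity and no behavior at infinity is prescribed.

\begin{theo}\label{th2}
Let $v$ be a Beltrami flow in $\overline\Om$. Suppose that $v\cdot\nabla\psi=0$ for a function $\psi$ which is constant on each wall, and that $\la$ is constant on each level set of $\psi$. Suppose also that $v$, $\psi$ and their derivatives of order at most two are bounded, and that
$$\inf_\Om|v|>0,\qquad\inf_\Om|\om|>0,\qquad\inf_\Om|\nabla\psi|>0.$$
Then $v$ has the form~\eqref{planar}.
\end{theo}

The condition linking $\la$ and $\psi$ holds in the two basic situations, namely when $\la$ is constant and when $\psi=\la$.

We now turn to flows with a nonconstant Bernoulli function. The flows $(U(x_2,x_3),0,0)$ show that the leaves need not be flat, and the natural conclusion is that the pressure is constant. If $\Sigma=\{x_3=h(x')\}$ is a graph over $\R^2/\Gamma$, we denote by $\bar v$ the mean over $\R^2/\Gamma$ of $x'\mapsto(v^1,v^2,0)(x',h(x'))$, and we set
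\begin{equation}\label{defd}
d(\Sigma)=\max|\nabla h|+\max_\Sigma\frac{|v-\bar v|}{|\bar v|},
\end{equation}
with $d(\Sigma)=+\infty$ if $\bar v=0$.

\begin{theo}\label{th3}
There is $c_0>0$, depending only on $\Gamma$, with the following property. Let $v$ solve~\eqref{euler} in $\overline{\Om_\Gamma}$. Suppose that $v$ and $\om$ are tangent to the level sets of a function $\psi$ which is constant on each wall and satisfies $\pa_{x_3}\psi>0$. Suppose that, on each level set $\Sigma$,
\begin{equation}\label{small}
d(\Sigma)\le\frac12\quad\hbox{and}\quad d(\Sigma)\,|\nabla B|\le c_0\,|v|^2.
\end{equation}
Then $p$ is constant and $v$ is constant on each level set of $\psi$. Moreover, each level set containing a point where $v\cdot\om\neq0$ is a horizontal plane.
\end{theo}

Only the product of $d(\Sigma)$ and $|\nabla B|/|v|^2$ has to be small. The theorem thus applies to flows which are nearly Beltrami, and also to flows with a large Bernoulli gradient which are close to a shear flow. In the latter case the foliation need not be assumed.

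\begin{cor}\label{cor2}
Let $V=V(x_3)$ be a shear flow such that $|V|$ and $|V|'$ do not vanish in $[0,1]$. There is $\ee>0$ such that every solution $v$ of~\eqref{euler} in $\overline{\Om_\Gamma}$ with $\|v-V\|_{C^1}<\ee$, and with $B$ constant on each wall, has constant pressure. If, in addition, $V\times V'$ does not vanish in $[0,1]$, then $v$ is a shear flow.
\end{cor}

\begin{rem}{\rm We do not know whether~\eqref{small} can be removed, that is, whether every laminar flow without stagnation points in $\overline{\Om_\Gamma}$ has constant pressure. We leave this question open.}
\end{rem}

In two dimensions, the theorem of~\cite{hn1} has been extended in many directions, see for instance~\cite{hn2,gxx,dn,glxx}. The three-dimensional rigidity results that we know of rely on some additional structure: axial symmetry~\cite{cdg}, vanishing vorticity~\cite{hk}, decay at infinity~\cite{n}, or constant speed on the Bernoulli surfaces~\cite{sch}. For Beltrami flows with a nonconstant factor, Enciso and Peralta-Salas~\cite{ep} showed that a generic $\la$ admits no nonzero solution, and the solutions have been studied in~\cite{ck,abe} when the level sets of $\la$ are symmetric. Corollary~\ref{cor1} assumes no symmetry of $\la$.

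Equations~\eqref{euler} also describe magnetohydrostatic equilibria. Beltrami flows correspond to force-free fields, and the leaves are the flux surfaces. Grad~\cite{g} conjectured that smooth equilibria with nested flux surfaces must be symmetric. In curved domains there are such equilibria with no continuous symmetry~\cite{l,deg}. The results above show that, in flat geometry, Grad's prediction holds for force-free fields of any size, and for general equilibria under~\eqref{small}.

The method of~\cite{hn1}, a reduction to a scalar semilinear equation, is not available here. We use instead a pointwise identity. Let $v$ be a laminar flow without stagnation points, let $n$ be a local unit normal to the leaves, and consider the orthonormal frame
$$e_1=\frac{v}{|v|},\qquad e_2=n\times e_1,\qquad e_3=n.$$
We write $\nabla_X=X\cdot\nabla$ and $\nabla_j=\nabla_{e_j}$. We define three vector fields $\al,\be,\ga$ by
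$$\al\cdot X=e_2\cdot\nabla_Xe_1,\qquad\be\cdot X=e_3\cdot\nabla_Xe_1,\qquad\ga\cdot X=e_3\cdot\nabla_Xe_2,$$
and we denote by $\al_j,\be_j,\ga_j$ their components in the frame. Lastly, $H=-\dv n$ is the mean curvature of the leaves (the sum of the principal curvatures), and
\begin{equation}\label{defYQ}
Y=-\sum_{j=1}^3(\dv e_j)\,e_j,\qquad Q=\al_1^2+\be_1^2+\be_2^2+\al_2^2+\al_2\be_3+\be_3^2.
\end{equation}
The function $Q$ is nonnegative. Neither $Y$ nor $Q$ depends on the sign of $n$.

\begin{theo}\label{th4}
Every laminar solution of~\eqref{euler} without stagnation points satisfies
\begin{equation}\label{id}
\dv\big(|v|\,Y\big)=|v|\,Q+\frac{H\,n\cdot\nabla B}{|v|},\qquad Y\cdot n=H.
\end{equation}
\end{theo}

\begin{rem}{\rm The identity is local and holds in any domain. If a Beltrami flow without stagnation points is tangent to nested closed surfaces $\Sigma_r$, it shows that $\int_{\Sigma_r}|v|H\,dA$ is nondecreasing in the direction of $n$.}
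\end{rem}

Writing the scalar curvature (here zero) as a divergence plus a quadratic expression in the derivatives of a frame is classical. It was used with a weight by Nester~\cite{ne} for the positivity of mass, and the weight $|v|$ also appears in Stern's formula for harmonic one-forms~\cite{st}. The point here is that, for the frame of a laminar flow and the weight $|v|$, all indefinite terms cancel except the last one in~\eqref{id}. In particular the helicity density $v\cdot\om$ disappears. We were guided by the two-dimensional total curvature identities of~\cite{gxx,glxx}. A closely related time-dependent relation is the rotation virial identity of Alazard and Said~\cite{as}. The link is that steady three-dimensional flows close to a uniform stream formally reduce to unsteady two-dimensional ones~\cite{vb}.

The last term in~\eqref{id} contains the normal curvature $\ga_2$ of the leaves in the direction transverse to the flow, and $Q$ gives no control on it. For Theorem~\ref{th3} we handle this term with the following geometric estimate, where $\nabla^\Sigma v$ denotes the derivative along $\Sigma$ of the $\R^3$-valued map $v$.

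\begin{pro}\label{pro1}
Let $\Sigma=\{x_3=h(x')\}$ be a graph over $\R^2/\Gamma$ and let $v$ be any vector field tangent to $\Sigma$ such that $d(\Sigma)\le1/2$. Let $g>0$ be such that $g^2$ is the mean over $\R^2/\Gamma$ of $x'\mapsto|v(x',h(x'))|^2$. Then
$$\Big|\int_\Sigma\Big(\frac{|v|}{g}+\frac{g}{|v|}\Big)H\,dA\Big|\le C_\Gamma\,d(\Sigma)\int_\Sigma\frac{|\nabla^\Sigma v|^2}{|v|^2}\,dA,$$
where $C_\Gamma$ depends only on $\Gamma$.
\end{pro}

The paper is arranged as follows. Theorem~\ref{th1} and Corollary~\ref{cor1} are deduced from Theorem~\ref{th4} in Section~\ref{sec2}. The infinite slab is treated in Section~\ref{sec3}, and flows with a nonconstant Bernoulli function in Section~\ref{sec4}. Section~\ref{sec5} contains the proofs of Theorem~\ref{th4} and Proposition~\ref{pro1}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem~\ref{th1} and Corollary~\ref{cor1}, assuming Theorem~\ref{th4}}\label{sec2}

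We begin with some formulas which are used in all sections. Let $v$ be a laminar solution of~\eqref{euler} without stagnation points. We set
$$s=|v|,\qquad\la=\frac{v\cdot\om}{s^2},$$
which agrees with the previous meaning of $\la$ for Beltrami flows. Since the frame is orthonormal,
\begin{equation}\label{frame}
\left\{\begin{array}{l}
\nabla_Xe_1=(\al\cdot X)\,e_2+(\be\cdot X)\,e_3,\\[2pt]
\nabla_Xe_2=-(\al\cdot X)\,e_1+(\ga\cdot X)\,e_3,\\[2pt]
\nabla_Xe_3=-(\be\cdot X)\,e_1-(\ga\cdot X)\,e_2.
\end{array}\right.
\end{equation}
In Cartesian components, $\al=\sum_ke_2^k\nabla e_1^k$, hence $\curl\al=\sum_k\nabla e_2^k\times\nabla e_1^k$, and similarly for $\be$ and $\ga$. With~\eqref{frame}, this gives the structure equations
\begin{equation}\label{struct}
\curl\al=\ga\times\be,\qquad\curl\be=\al\times\ga,\qquad\curl\ga=\be\times\al.
\end{equation}
From $\dv W=\sum_je_j\cdot\nabla_jW$ and $\curl W=\sum_je_j\times\nabla_jW$, we also get
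\begin{equation}\label{divcurl}
\begin{array}{ll}
\dv e_1=\al_2+\be_3,\quad&\curl e_1=(\be_2-\al_3)\,e_1-\be_1e_2+\al_1e_3,\\[2pt]
\dv e_2=\ga_3-\al_1,&\curl e_2=\ga_2e_1-(\al_3+\ga_1)\,e_2+\al_2e_3,\\[2pt]
\dv e_3=-\be_1-\ga_2,&\curl e_3=\ga_3e_1-\be_3e_2+(\be_2-\ga_1)\,e_3.
\end{array}
\end{equation}
In particular,
\begin{equation}\label{Y}
H=\be_1+\ga_2,\qquad Y=-(\al_2+\be_3)\,e_1+(\al_1-\ga_3)\,e_2+(\be_1+\ga_2)\,e_3,
\end{equation}
and
$$\om=\curl(se_1)=s\big[(\be_2-\al_3)\,e_1+(\nabla_3\log s-\be_1)\,e_2+(\al_1-\nabla_2\log s)\,e_3\big].$$

We now use the hypotheses. Since $e_3$ is normal to a foliation, $e_3\cdot\curl e_3=0$. Together with the definition of $\la$, this yields
\begin{equation}\label{frob}
\ga_1=\be_2,\qquad\al_3=\be_2-\la.
\end{equation}
The equations $\dv v=0$, $\om\cdot e_3=0$ and $v\times\om=\nabla B$ become, respectively,
\begin{equation}\label{speed}
\nabla_1\log s=-(\al_2+\be_3),\qquad\nabla_2\log s=\al_1,\qquad\nabla_3\log s=\be_1+\frac{\nabla_3B}{s^2},
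\end{equation}
with $\nabla B=(\nabla_3B)\,e_3$. The second fundamental form of the leaves has entries $\be_1,\be_2,\ga_2$ in the basis $(e_1,e_2)$. Lastly, \eqref{defYQ}, \eqref{frame} and~\eqref{speed} give
\begin{equation}\label{coerc}
\al_1^2+\al_2^2+|\be|^2\le2Q,\qquad|\nabla_1v|^2+|\nabla_2v|^2\le3s^2Q.
\end{equation}

The next lemma describes the flows for which $Q$ vanishes.

\begin{lem}\label{lem1}
Let $v$ be a laminar solution of~\eqref{euler} without stagnation points in $\overline\Om$ or in $\R^3$, and suppose that $Q\equiv0$. Then $p$ is constant, $v$ is constant on each leaf, and each leaf containing a point where $\la\neq0$ is a plane. If $v$ is a Beltrami flow, it has the form~\eqref{planar}, after a rotation in the case of $\R^3$.
\end{lem}

\noindent{\bf Proof.} By~\eqref{coerc}, $\nabla_1v=\nabla_2v=0$. Thus $v$ is constant on each leaf and $\nabla p=-s\nabla_1v=0$. Furthermore, by~\eqref{coerc} and~\eqref{frob},
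$$\be=0,\qquad\al=-\la e_3.$$
The first equation in~\eqref{struct} becomes $\curl(\la e_3)=0$. By~\eqref{divcurl}, this means that $\nabla_1\la=0$ and $\nabla_2\la=-\ga_3\la$. Along any curve drawn on a leaf, $\la$ therefore solves a linear homogeneous differential equation. Hence, on each leaf, $\la$ vanishes either everywhere or nowhere.

The second equation in~\eqref{struct} becomes $\la\,e_3\times\ga=0$. On a leaf where $\la\neq0$ we get $\ga_2=0$, so the second fundamental form vanishes. Since leaves are complete, such a leaf is a plane. In $\overline\Om$ these planes are horizontal. In $\R^3$ they are disjoint, hence parallel, and we rotate the coordinates to make them horizontal.

Suppose now that $v$ is a Beltrami flow. By~\eqref{speed}, $s$ is constant, and by~\eqref{frame}, $\nabla_3v=-s\la e_2$. Thus $\nabla v=0$ wherever $\la=0$. At any other point, the leaf is a horizontal plane on which $v$ is constant. Consequently $v$ depends on $x_3$ only, and $v^3$ is constant because $\dv v=0$. This constant is zero as soon as one leaf is a horizontal plane. Otherwise the domain is $\R^3$ and $v$ is constant, and a rotation makes it horizontal. Since $s$ is constant, \eqref{planar} follows.\hfill$\Box$\medskip

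\noindent{\bf End of the proof of Theorem~\ref{th1}.} Since $B$ is constant, Theorem~\ref{th4} gives $\dv(sY)=sQ$. In the case of the slab, the walls are flat leaves, so $Y\cdot n=H=0$ on them. In both cases, integration over the compact domain gives $\int sQ=0$, hence $Q\equiv0$. We conclude by applying Lemma~\ref{lem1} to the lift of $v$ to $\overline\Om$ or $\R^3$.\hfill$\Box$\medskip

\noindent{\bf Proof of Corollary~\ref{cor1}.} We assume that $v\not\equiv0$ and show that $v$ has no stagnation point. The gradient flow of $\psi$ shows that each level set $\Sigma_r=\{\psi=r\}$ is a torus isotopic to the walls. Let $v^\flat=\sum_iv^idx_i$. Its restriction to $\Sigma_r$ is closed, because $\om$ is tangent to $\Sigma_r$. Since the flow of $v$ preserves both $\psi$ and the volume,
\begin{equation}\label{harm}
\dv_{\Sigma_r}\Big(\frac{v}{|\nabla\psi|}\Big)=0.
\end{equation}
Locally on $\Sigma_r$, $v$ is thus the gradient of a solution of a linear elliptic equation in two variables, with smooth coefficients and no zeroth order term. By a theorem of Hartman and Wintner~\cite{hw}, the gradient of a nonconstant solution of such an equation has isolated zeros, each of negative index. The Poincar\'e--Hopf formula on the torus $\Sigma_r$ then shows that $v$ vanishes either everywhere or nowhere on $\Sigma_r$.

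Let $m_i(r)=\int_{\Sigma_r}v^\flat\wedge dx_i$ for $i=1,2$, and $m=(m_1,m_2)$. Below, $C$ denotes constants independent of $r$. The Stokes and coarea formulas give
$$|m_i'(r)|=\Big|\int_{\Sigma_r}\frac{\la v^i}{|\nabla\psi|}\,dA\Big|\le C\|v\|_{L^2(\Sigma_r)}.$$
On $\Sigma_r$, we can write $v^\flat=\ell_1dx_1+\ell_2dx_2+d\phi$, with a single-valued function $\phi$ and constants $\ell_i$ such that $|\ell_i|\le C|m(r)|$. By~\eqref{harm},
$$\int_{\Sigma_r}\frac{|v|^2}{|\nabla\psi|}\,dA=\int_{\Sigma_r}\frac{\ell_1v^1+\ell_2v^2}{|\nabla\psi|}\,dA,$$
hence $\|v\|_{L^2(\Sigma_r)}\le C|m(r)|$ and $|m'|\le C|m|$. If $v$ vanished on one level set, Gronwall's lemma would give $m\equiv0$ and then $v\equiv0$. Therefore $v$ has no stagnation point, and Theorem~\ref{th1} applies.\hfill$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem~\ref{th2}}\label{sec3}

In this section $v$ and $\psi$ are as in Theorem~\ref{th2}, and $e_3=\nabla\psi/|\nabla\psi|$. By assumption, $s$, $1/s$, $\la$, $1/\la$ and the vectors $e_j$ are bounded together with their first derivatives. In particular $\al,\be,\ga$ are bounded. The constants $C$, and those implied by the symbol $O$, depend only on $v$ and $\psi$. We write $q=\sqrt Q$.

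We shall integrate~\eqref{id} against a cut-off function. The difficulty is that $Y$ is not controlled by $q$: by~\eqref{Y} and~\eqref{coerc}, we only have
\begin{equation}\label{Ybad}
Y=\ga_2e_3-\ga_3e_2+O(q).
\end{equation}
However, $\ga_2$ and $\ga_3$ can be expressed through derivatives of controlled quantities.

\begin{lem}\label{lem2}
The vector fields $\be$ and $\tilde\al=\al+\la e_3$ are $O(q)$, and
$$\la\ga_2=e_1\cdot\curl\be+O(q),\qquad\la\ga_3=e_1\cdot\curl\tilde\al+O(q).$$
\end{lem}

\noindent{\bf Proof.} By~\eqref{frob}, $\tilde\al=\al_1e_1+\al_2e_2+\be_2e_3$, so the first claim follows from~\eqref{coerc}. By~\eqref{struct} and~\eqref{frob},
$$e_1\cdot\curl\be=\al_2\ga_3-\al_3\ga_2=\la\ga_2+\al_2\ga_3-\be_2\ga_2.$$
Since $\la$ is constant on the leaves, $\nabla\la\times e_3=0$. Hence $\curl\tilde\al=\ga\times\be+\la\curl e_3$, and $e_1\cdot\curl e_3=\ga_3$ by~\eqref{divcurl}.\hfill$\Box$\medskip

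Fix a smooth function $\chi:\R^2\to[0,1]$ equal to $1$ for $|x'|\le1$ and to $0$ for $|x'|\ge2$. For $R\ge1$, let
$$\eta(x)=\chi(x'/R)^4,\qquad A_R=\{x'\in\R^2,\ R<|x'|<2R\}.$$
The derivatives of $\eta$ vanish unless $x'\in A_R$, and
\begin{equation}\label{cut}
|\nabla\eta|+|D^2\eta|\le\frac{C\sqrt\eta}{R},\qquad|D^2\eta|\le\frac{C}{R^2}.
\end{equation}
For $i=0,1$, we set
$$I_i(R)=\int_{\{x_3=i\}}s\,D^2\eta(e_1,e_2)\,dx'.$$

\begin{lem}\label{lem3}
For all $R\ge1$,
\begin{equation}\label{cacc}
\int_\Om\eta\,Q\le C\Big(\int_{A_R\times(0,1)}\eta\,Q\Big)^{1/2}+C|I_0(R)|+C|I_1(R)|.
\end{equation}
\end{lem}

\noindent{\bf Proof.} We have $\dv(sY)=sQ$, and $Y\cdot n=0$ on the walls. Hence, by~\eqref{Ybad} and Lemma~\ref{lem2},
$$\int_\Om\eta\,sQ=-\int_\Om sY\cdot\nabla\eta=\int_\Om\big(W_2\cdot\curl\tilde\al-W_3\cdot\curl\be\big)+O\Big(\int_\Om q\,|\nabla\eta|\Big),$$
where $W_j=(s/\la)(\nabla_j\eta)\,e_1$. We integrate by parts, using
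$$W\cdot\curl X=X\cdot\curl W+\dv(X\times W).$$
Since $|\curl W_j|\le C(|\nabla\eta|+|D^2\eta|)$, all the volume integrals are bounded by $C\int_\Om q\,(|\nabla\eta|+|D^2\eta|)$. By~\eqref{cut} and the Cauchy--Schwarz inequality, and since $A_R$ has area $3\pi R^2$, this is at most the first term on the right of~\eqref{cacc}.

It remains to compute the boundary terms. On a wall, $e_3$ is vertical, so $\nabla_3\eta=0$ and $W_3=0$. Moreover
$$(\tilde\al\times W_2)\cdot e_3=-\frac{s}{\la}\,\al_2\nabla_2\eta,$$
and $\la$ is constant on the wall. The field $se_2=n\times v$ is divergence free in the plane of the wall, because $\om\cdot n=0$. Consequently, by~\eqref{frame},
$$0=\int_{\{x_3=i\}}s\,\nabla_2(e_1\cdot\nabla\eta)\,dx'=\int_{\{x_3=i\}}s\,\al_2\nabla_2\eta\,dx'+I_i(R).$$
The boundary term on $\{x_3=i\}$ is therefore $\pm I_i(R)/\la$. Since $s$ is bounded from below, \eqref{cacc} follows.\hfill$\Box$\medskip

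By~\eqref{cut}, $I_0(R)$ and $I_1(R)$ are bounded independently of $R$. Letting $R\to+\infty$ in~\eqref{cacc}, we obtain
\begin{equation}\label{finite}
\int_\Om Q<+\infty.
\end{equation}

\begin{lem}\label{lem4}
$I_0(R)$ and $I_1(R)$ converge to $0$ as $R\to+\infty$.
\end{lem}

\noindent{\bf Proof.} The two walls play the same role, so we consider $I_0$. On $\{x_3=0\}$, the normal $n$ is constant and
$$s\,D^2\eta(e_1,e_2)=\frac{D^2\eta(v,n\times v)}{|v|}$$
is the contraction of $D^2\eta$ with a globally Lipschitz continuous function of $v$. Since $\int_{\R^2}D^2\eta\,dx'=0$, we infer that
\begin{equation}\label{osc}
|I_0(R)|\le\frac{C}{R^2}\inf_{\xi\in\R^3}\int_{A_R}|v(x',0)-\xi|\,dx'.
\end{equation}

We may assume that $\psi=0$ and $\pa_{x_3}\psi>0$ on $\{x_3=0\}$. By the bounds on $\psi$, the derivative $\pa_{x_3}\psi$ is bounded from below by a positive constant in a layer $\{0\le x_3\le\delta\}$. For small $r>0$, the part of $\{\psi=r\}$ in this layer is thus a graph $\{x_3=h_r(x')\}$ with $0<h_r\le Cr$ and $|\nabla h_r|\le C$. Let $v_r(x')=v(x',h_r(x'))$. By~\eqref{coerc}, \eqref{finite} and the coarea formula, $\nabla v_r\in L^2(\R^2)$ for almost every small $r>0$.

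Fix such an $r$. We have $|v_r-v(\cdot,0)|\le Cr$, so~\eqref{osc} and the Poincar\'e inequality in $A_R$ give
$$|I_0(R)|\le Cr+C\|\nabla v_r\|_{L^2(A_R)}.$$
Hence $\limsup_{R\to+\infty}|I_0(R)|\le Cr$, and $r$ can be taken arbitrarily small.\hfill$\Box$\medskip

\noindent{\bf End of the proof of Theorem~\ref{th2}.} By~\eqref{finite} and Lemma~\ref{lem4}, the right-hand side of~\eqref{cacc} converges to $0$ as $R\to+\infty$. Thus $Q\equiv0$, and Lemma~\ref{lem1} gives~\eqref{planar}.\hfill$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem~\ref{th3} and Corollary~\ref{cor2}, assuming Proposition~\ref{pro1}}\label{sec4}

\noindent{\bf Proof of Theorem~\ref{th3}.} The level sets $\Sigma_r=\{\psi=r\}$ are graphs $\{x_3=h_r(x')\}$ over $\R^2/\Gamma$, and we take $n=\nabla\psi/|\nabla\psi|$. Since $d(\Sigma_r)\le1/2$, the flow has no stagnation point, and the values of $s$ on a given leaf differ by a factor of at most $3$. Since $B$ is constant on the leaves, $B=b(\psi)$ for a smooth function $b$.

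The third component of~\eqref{euler} says that the field $v^3v+(0,0,p)$ is divergence free. Its flux through $\Sigma_r$ equals $\int_{\R^2/\Gamma}p(x',h_r(x'))\,dx'$. The mean of $p(\cdot,h_r(\cdot))$ is therefore a number $p_0$ independent of $r$, and the mean of $s^2(\cdot,h_r(\cdot))$ is $2(b(r)-p_0)$. We define
$$g=\sqrt{2(B-p_0)}.$$
On each leaf, $g$ is the constant appearing in Proposition~\ref{pro1}. Moreover $g\ge s/3$ and $\nabla g=\nabla B/g$. By Theorem~\ref{th4},
$$\dv(g\,sY)=g\,sQ+\Big(\frac gs+\frac sg\Big)H\,n\cdot\nabla B.$$
We integrate over $\Om_\Gamma$. There is no boundary term, since $Y\cdot n=H=0$ on the walls. As $n\cdot\nabla B=b'(\psi)|\nabla\psi|$, the coarea formula yields
$$\int_{\Om_\Gamma}g\,sQ=-\int b'(r)\int_{\Sigma_r}\Big(\frac gs+\frac sg\Big)H\,dA\,dr.$$
Using Proposition~\ref{pro1} and~\eqref{coerc}, then the coarea formula again and~\eqref{small}, we get
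$$\frac13\int_{\Om_\Gamma}s^2Q\le3C_\Gamma\int|b'(r)|\,d(\Sigma_r)\int_{\Sigma_r}Q\,dA\,dr\le3C_\Gamma c_0\int_{\Om_\Gamma}s^2Q.$$
With $c_0=1/(10\,C_\Gamma)$, this forces $Q\equiv0$. All the conclusions follow from Lemma~\ref{lem1}.\hfill$\Box$\medskip

\noindent{\bf Proof of Corollary~\ref{cor2}.} Here the symbol $O$ depends only on $V$ and $\Gamma$. If $\|v-V\|_{C^1}<\ee\le1$, then
$$\nabla B=v\times\om=V\times\curl V+O(\ee)=(0,0,|V|\,|V|')+O(\ee).$$
For small $\ee$, one of the functions $\psi=\pm B$ thus satisfies $\pa_{x_3}\psi>0$. It is constant on each wall, and $v$ and $\om$ are tangent to its level sets. Each level set $\Sigma$ is the graph of a function $h$ with $|\nabla h|=O(\ee)$, so the oscillation of $h$ is $O(\ee)$. On $\Sigma$, $v$ is then within $O(\ee)$ of a value of $V$, whence $d(\Sigma)=O(\ee)$. Since $|\nabla B|/|v|^2=O(1)$, condition~\eqref{small} holds for small $\ee$, and $p$ is constant.

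Finally, $|V\cdot\curl V|=|V\times V'|$. If this quantity does not vanish, then neither does $v\cdot\om$ for small $\ee$. By Theorem~\ref{th3}, all the leaves are horizontal planes, and $v$ is constant and horizontal on each of them.\hfill$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem~\ref{th4} and Proposition~\ref{pro1}}\label{sec5}

\noindent{\bf Proof of Theorem~\ref{th4}.} We use only formulas~\eqref{frame}--\eqref{speed}. By~\eqref{Y}, $Y\cdot n=H$ and
$$Y=e_1\times\ga-e_2\times\be+e_3\times\al.$$
We compute the divergence of each term from $\dv(e\times X)=X\cdot\curl e-e\cdot\curl X$. With~\eqref{struct}, \eqref{divcurl} and $\ga_1=\be_2$, we find
\begin{align*}
\dv(e_1\times\ga)&=\phantom{-}\be_2^2-2\al_3\be_2-\be_1\ga_2+\al_1\ga_3+\al_2\be_3,\\
\dv(e_2\times\be)&=-\be_2^2-2\al_3\be_2+\be_1\ga_2+\al_1\ga_3+\al_2\be_3,\\
\dv(e_3\times\al)&=-\be_2^2+\be_1\ga_2+\al_1\ga_3-\al_2\be_3.
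\end{align*}
The terms containing $\al_3$, that is, those involving $\la$, cancel in the alternating sum:
$$\dv Y=\be_2^2-\be_1\ga_2+\al_1\ga_3-\al_2\be_3.$$
On the other hand, \eqref{Y} and~\eqref{speed} give
$$Y\cdot\nabla\log s=(\al_2+\be_3)^2+\al_1(\al_1-\ga_3)+\be_1(\be_1+\ga_2)+\frac{H\,\nabla_3B}{s^2}.$$
When these two equalities are added, the terms $\be_1\ga_2$ and $\al_1\ga_3$ cancel as well. We are left with
$$\frac{\dv(sY)}{s}=\al_1^2+\be_1^2+\be_2^2+(\al_2+\be_3)^2-\al_2\be_3+\frac{H\,\nabla_3B}{s^2},$$
which is~\eqref{id}.\hfill$\Box$\medskip

\noindent{\bf Proof of Proposition~\ref{pro1}.} We regard $v$ and $s=|v|$ as functions of $x'\in\R^2/\Gamma$. In this proof, $\pa_1$, $\pa_2$, $\nabla$ and the subscripts on $h$ denote Cartesian derivatives in $x'$. Norms are taken on $\R^2/\Gamma$, and constants depend only on $\Gamma$. We write $d=d(\Sigma)$ and orient $\Sigma$ upwards. After multiplying $v$ by a constant and rotating the horizontal axes, we may assume that $\bar v=(1,0,0)$. Then $|v-\bar v|\le d\le1/2$. We set
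$$\zeta=h_2,\qquad y=(y_1,y_2,y_3)=\Big(\frac{v^2}{v^1},\ \frac{v^3}{v^1},\ \frac sg-1\Big).$$
The pair $(\zeta,y)$ takes its values in the box $K=[-\frac12,\frac12]\times[-1,1]^2\times[-\frac23,2]$.

{\it Step 1: estimates on $y$.} We claim that
\begin{equation}\label{y}
|\zeta|+|y|\le Cd,\qquad\|y\|_{L^2}+\|\nabla y\|_{L^2}\le C\|\nabla v\|_{L^2}.
\end{equation}
The functions $v^1-1$ and $v^2$ have zero mean, so their $L^2$ norms are at most $C\|\nabla v\|_{L^2}$ by the Poincar\'e inequality. Since $v$ is tangent to $\Sigma$,
\begin{equation}\label{tang}
v^3=v^1h_1+v^2h_2=h_1+(v^1-1)\,h_1+v^2h_2.
\end{equation}
As $h_1$ has zero mean, the mean of $v^3$ is also bounded by $C\|\nabla v\|_{L^2}$. Thus $\|v-\bar v\|_{L^2}\le C\|\nabla v\|_{L^2}$. Lastly, $|s-1|\le|v-\bar v|$, and $|g-1|$ is at most the quadratic mean of $s-1$. The claim follows.

{\it Step 2: removal of an exact derivative.} Dividing~\eqref{tang} by $v^1$ gives $h_1=y_2-y_1\zeta$. Differentiating this relation, we obtain
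\begin{equation}\label{second}
h_{22}=\pa_2\zeta,\qquad h_{12}=-y_1\pa_2\zeta+O(|\nabla y|),\qquad h_{11}=y_1^2\,\pa_2\zeta+O(|\nabla y|).
\end{equation}
Let $S=\sqrt{1+\zeta^2+h_1^2}$, so that $dA=S\,dx'$ and
$$HS=\frac{(1+\zeta^2)\,h_{11}-2h_1\zeta\,h_{12}+(1+h_1^2)\,h_{22}}{S^2}.$$
The weight is
$$w=\frac sg+\frac gs=2+\frac{y_3^2}{1+y_3}.$$
The function $N=h_{11}+h_{22}/(1+\zeta^2)=\pa_1h_1+\pa_2(\arctan\zeta)$ has zero integral, and
$$wHS-2N=M_{11}h_{11}+M_{12}h_{12}+M_{22}h_{22},$$
where
$$M_{11}=\frac{w(1+\zeta^2)}{S^2}-2,\qquad M_{12}=-\frac{2wh_1\zeta}{S^2},\qquad M_{22}=\frac{w(1+h_1^2)}{S^2}-\frac{2}{1+\zeta^2}.$$
Since $h_1=y_2-y_1\zeta$, these coefficients are fixed smooth functions of $(\zeta,y)\in K$. Because $h_1=O(|y|)$ and $w-2=O(|y|^2)$, they satisfy
$$M_{11}=O(|y|^2),\qquad M_{12}=O(|\zeta|\,|y|),\qquad M_{22}=O(|y|^2).$$
By~\eqref{y} and~\eqref{second}, it follows that
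\begin{equation}\label{red}
wHS-2N=F(\zeta,y)\,\pa_2\zeta+O(d\,|y|\,|\nabla y|),
\end{equation}
where $F=M_{22}-y_1M_{12}+y_1^2M_{11}$.

{\it Step 3: conclusion.} The function $F$ is smooth in $K$ and is $O(|y|^2)$, hence $|D_yF|\le C|y|$. Therefore $G(\zeta,y)=\int_0^\zeta F(t,y)\,dt$ satisfies $|D_yG|\le C|\zeta|\,|y|$, and
$$F(\zeta,y)\,\pa_2\zeta=\pa_2\big[G(\zeta,y)\big]-D_yG\cdot\pa_2y=\pa_2\big[G(\zeta,y)\big]+O(d\,|y|\,|\nabla y|).$$
Integrating~\eqref{red} over $\R^2/\Gamma$ and using~\eqref{y}, we get
$$\Big|\int_\Sigma wH\,dA\Big|\le Cd\,\|y\|_{L^2}\|\nabla y\|_{L^2}\le Cd\,\|\nabla v\|_{L^2}^2.$$
Since $|\nabla h|\le1/2$ and $1/2\le s\le3/2$, the last norm squared is at most $C\int_\Sigma|\nabla^\Sigma v|^2s^{-2}\,dA$. This proves Proposition~\ref{pro1}.\hfill$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}
\footnotesize

\bibitem{abe} K. Abe, Rigidity of Beltrami fields with a non-constant proportionality factor, {\it J. Math. Phys.} {\bf 63} (2022).

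\bibitem{as} T. Alazard and A.~R. Said, Generic small-scale creation in the two-dimensional Euler equation, arXiv:2603.13079.

\bibitem{ak} V.~I. Arnold and B.~A. Khesin, {\it Topological Methods in Hydrodynamics}, Springer, 1998.

\bibitem{vb} A.~A. van Ballegooijen, Electric currents in the solar corona and the existence of magnetostatic equilibrium, {\it Astrophys. J.} {\bf 298} (1985).

\bibitem{ck} J.~N. Clelland and T. Klotz, Beltrami fields with nonconstant proportionality factor, {\it Arch. Ration. Mech. Anal.} {\bf 236} (2020).

\bibitem{cdg} P. Constantin, T.~D. Drivas and D. Ginsberg, Flexibility and rigidity in steady fluid motion, {\it Comm. Math. Phys.} {\bf 385} (2021).

\bibitem{deg} T.~D. Drivas, T.~M. Elgindi and D. Ginsberg, On the existence of fibered three-dimensional perfect fluid equilibria without continuous Euclidean symmetry, preprint, 2025.

\bibitem{dn} T.~D. Drivas and M. Nualart, A geometric characterization of steady laminar flow, {\it Comm. Pure Appl. Math.} (2026).

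\bibitem{ep} A. Enciso and D. Peralta-Salas, Beltrami fields with a nonconstant proportionality factor are rare, {\it Arch. Ration. Mech. Anal.} {\bf 220} (2016).

\bibitem{g} H. Grad, Toroidal containment of a plasma, {\it Phys. Fluids} {\bf 10} (1967).

\bibitem{glxx} C. Gui, Q. Li, C. Xie and H. Xu, Pressure estimates and classifications for steady $H^1_{\rm loc}$-solutions to two-dimensional incompressible Euler equations, arXiv:2609.32647.

\bibitem{gxx} C. Gui, C. Xie and H. Xu, On a classification of steady solutions to two-dimensional Euler equations, {\it Comm. Math. Phys.} (2026).

\bibitem{hk} F. Hamel and A. Karakhanyan, Potential flows away from stagnation in infinite cylinders, {\it Commun. Contemp. Math.}

\bibitem{hn1} F. Hamel and N. Nadirashvili, Shear flows of an ideal fluid and elliptic equations in unbounded domains, {\it Comm. Pure Appl. Math.} {\bf 70} (2017).

\bibitem{hn2} F. Hamel and N. Nadirashvili, A Liouville theorem for the Euler equations in the plane, {\it Arch. Ration. Mech. Anal.} {\bf 233} (2019).

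\bibitem{hw} P. Hartman and A. Wintner, On the local behavior of solutions of non-parabolic partial differential equations, {\it Amer. J. Math.} {\bf 75} (1953).

\bibitem{l} D. Lortz, \"Uber die Existenz toroidaler magnetohydrostatischer Gleichgewichte ohne Rotationstransformation, {\it Z. Angew. Math. Phys.} {\bf 21} (1970).

\bibitem{n} N. Nadirashvili, Liouville theorem for Beltrami flow, {\it Geom. Funct. Anal.} {\bf 24} (2014).

\bibitem{ne} J.~M. Nester, A positive gravitational energy proof, {\it Phys. Lett. A} {\bf 139} (1989).

\bibitem{sch} W.~K. Schief, Nested toroidal flux surfaces in magnetohydrostatics. Generalized Palumbo configurations via soliton theory, {\it J. Plasma Phys.} {\bf 69} (2003).

\bibitem{st} D. Stern, Scalar curvature and harmonic maps to $S^1$, {\it J. Differential Geom.} {\bf 122} (2022).

\end{thebibliography}

\end{document}
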